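\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem*{conj}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Complete Minors, Clustered Sets, and Partial Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $h(G)$ be the largest order of a complete minor of $G$. Morin conjectured that every graph $G$ can be colored with $h(G)$ colors so that the monochromatic components have order at most an absolute constant $c$. This would imply that $\alpha_c(G)h(G)\geq |V(G)|$, where $\alpha_c(G)$ is the largest order of an induced subgraph whose components have at most $c$ vertices. We prove this inequality. In fact, if $h(G)\geq2$, then $(1/2+\epsilon)h(G)$ colors suffice for all but an $\epsilon$ fraction of the vertices, with $c$ depending only on $\epsilon$. Hence $\alpha_c(G)h(G)\geq(2-\epsilon)|V(G)|$ for a suitable $c=c(\epsilon)$. This improves on a recent result of Wood, which gives $\alpha_6(G)h(G)\geq \frac23|V(G)|$.
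\end{abstract}

\section{Introduction}

The Hadwiger number $h(G)$ is the largest $t$ for which $K_t$ is a minor of $G$. A vertex coloring, not necessarily proper, has \textbf{clustering} $c$ if every monochromatic component has at most $c$ vertices. Morin proposed the following (see \cite[Conjecture C]{wood26}).

\begin{conj}
There is a constant $c$ such that every graph $G$ has an $h(G)$-coloring with clustering $c$.
\end{conj}

The statement with $c=1$ is Hadwiger's Conjecture \cite{hadwiger43}, which was recently disproved \cite{openai26}. In the other direction, Norin \cite{norin26} proved that $\chi(G)\leq 3h(G)-2$. If the clustering may depend on $h(G)$, then $O(h(G))$ colors suffice by Kawarabayashi and Mohar \cite{km07}, $2h(G)$ colors by van den Heuvel and Wood \cite{hw18}, and $h(G)$ colors by Dujmovi\'c, Esperet, Morin, and Wood \cite{demw23}. Edwards et al.\ \cite{ekkos15} showed that $h(G)$ colors may be needed, however large the clustering is. Less is known when the clustering is an absolute constant. Wood \cite{wood26} proved that $2h(G)-1$ colors suffice with clustering $2$ when $h(G)\geq3$, and that every graph is fractionally $\frac32h(G)$-colorable with clustering $6$.

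Call $X\subseteq V(G)$ \textbf{$c$-clustered} if every component of $G[X]$ has at most $c$ vertices, and let $\alpha_c(G)$ be the largest size of such a set. Taking a largest color class in Morin's Conjecture gives the following weaker statement.

\begin{conj}
There is a constant $c$ such that $\alpha_c(G)h(G)\geq|V(G)|$ for every graph $G$.
\end{conj}

For $c=1$ this inequality was a long-standing conjecture \cite{dm82,woodall87}, and it too is refuted in \cite{openai26}. Duchet and Meyniel \cite{dm82} proved it up to a factor of $2$, and Fox \cite{fox10} and Balogh and Kostochka \cite{bk11} slightly reduced that factor. The method of Duchet and Meyniel also gives a proper $h(G)$-coloring of half of the vertices (see \cite[Theorem 14]{iw25}). Wood's fractional theorem gives $\alpha_6(G)h(G)\geq\frac23|V(G)|$. Our main result is that almost all of the vertices can be colored with about half of the number of colors in Morin's Conjecture.

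\begin{theorem}\label{main}
For every $\epsilon>0$ there is an integer $c$ with the following property. Let $h\geq2$ be an integer and let $G$ be an $n$-vertex graph with no $K_{h+1}$ minor. Then some induced subgraph of $G$ on at least $(1-\epsilon)n$ vertices can be colored with at most $(1/2+\epsilon)h$ colors and clustering $c$.
\end{theorem}

By \cite{ekkos15}, some vertices must be left uncolored. Theorem~\ref{main} proves the second conjecture, with a factor of almost $2$ to spare.

\begin{corollary}\label{ratio}
For every $\epsilon>0$ there is an integer $c$ such that $\alpha_c(G)h(G)\geq(2-\epsilon)|V(G)|$ for every graph $G$ with at least one edge. In particular, there is a constant $c$ such that $\alpha_c(G)h(G)\geq|V(G)|$ for every graph $G$.
\end{corollary}

A graph is \textbf{fractionally $\kappa$-colorable with clustering $c$} if its $c$-clustered sets can be given nonnegative weights, of total at most $\kappa$, so that the sets containing any given vertex have total weight at least $1$. When the maximum degree is $O(h)$, we can cover every vertex in this sense.

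\begin{theorem}\label{frac}
For all $\epsilon,D>0$ there is an integer $c$ such that, for every integer $h\geq2$, every graph with no $K_{h+1}$ minor and maximum degree at most $Dh$ is fractionally $(1/2+\epsilon)h$-colorable with clustering $c$.
\end{theorem}

The degree condition cannot be dropped \cite{nsw23}. Morin's Conjecture itself, which asks for a coloring of every vertex, is not settled here. We also do not know whether the constant $1/2$ in Theorem~\ref{main} is best possible.

All graphs are finite and simple. A vertex set is \textbf{connected} if it is nonempty and induces a connected subgraph. Two disjoint vertex sets \textbf{touch} if some edge joins them. We identify a component with its vertex set, and write $\alpha_c(X)$ for $\alpha_c(G[X])$. For $S\subseteq U\subseteq V(G)$, let $N_U[S]$ consist of $S$ and the vertices of $U$ with a neighbor in $S$. For a weight function $w$, let $w(X)=\sum_{v\in X}w(v)$.

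We use three known results. The last is Kahn's fractional form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Duchet and Meyniel \cite{dm82}]\label{dm}
Every $n$-vertex graph with no $K_{h+1}$ minor has an independent set of size at least $n/(2h)$.
\end{theorem}

\begin{theorem}[Alon, Seymour, and Thomas \cite{ast90}]\label{ast}
Every $n$-vertex graph with no $K_t$ minor has a set of at most $t^{3/2}n^{1/2}$ vertices whose deletion leaves no component with more than $2n/3$ vertices.
\end{theorem}

\begin{theorem}[Kahn \cite{kahn96}; see also \cite{kk97}]\label{kahn}
For every positive integer $r$ and every $\delta>0$ there is $\gamma>0$ with the following property. Let $x$ be a nonnegative weighting of the edges of a hypergraph whose edges have size at most $r$. Suppose that $\sum_{e\ni v}x(e)\geq1$ for every vertex $v$, and $\sum_{e\ni u,v}x(e)\leq2\gamma$ for all distinct vertices $u,v$. Then the vertices can be covered by at most $(1+\delta)\sum_e x(e)$ edges.
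\end{theorem}

The factor $1/2$ comes from an observation used in the breaking operation of Balogh, Lenz, and Wu \cite{blw11}: two disjoint independent sets must touch if each has more than half of the maximum size. We apply it to an auxiliary graph whose independent sets correspond to clustered sets of $G$, with weights given by a linear program. The sets that we obtain are not connected, and some pairs of them fail to touch. To repair both faults, we first set aside many disjoint connected sets, called skeletons. Together they use only a small fraction of the vertices, yet each large enough set of remaining vertices within a component touches almost all of that component's skeletons. The skeletons are built from random samples, a device also used to construct complete minors in \cite{aks23}.

Section~2 describes the operations and the coloring algorithm. Section~3 proves the lemmas on the operations. Section~4 analyzes the algorithm and deduces Corollary~\ref{ratio} and Theorem~\ref{frac}.

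\section{Definition of the algorithm}

Fix $\epsilon>0$ and an integer $q\geq\max\{10,10/\epsilon\}$. Put
\[
\delta=1/q,\qquad k=2q^3,\qquad s=432k^5,\qquad h_0=2k^2s,\qquad r=4k^2q^3 .
\]
Let $\gamma$ be given by Theorem~\ref{kahn} for $r$ and $\delta$, and put
\[
c_1=\left\lceil 2sq^4(2+r^2/\gamma)\right\rceil,\qquad c=\max\left\{36q^2(h_0+1)^3,\ k^2c_1\right\}.
\]
These constants depend only on $\epsilon$, and $s\leq c$. We make no attempt to optimize them.

\subsection{Operations used in the algorithm}

We begin with a standard consequence of Theorem~\ref{ast}.

\begin{lemma}\label{separate}
Every $n$-vertex graph with no $K_{h+1}$ minor has a set of at most $\delta n$ vertices whose deletion leaves no component with more than $36q^2(h+1)^3$ vertices.
\end{lemma}

Now let $h\geq h_0$, and put
\[
d=\frac{h}{2k^2},\qquad p=\frac1{108k^2h}.
\]
Note that $d\geq s$. The next two operations act on a set $U\subseteq V(G)$ and remove vertices from it.

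\medskip

\textbf{Pruning $U$:} While there is a set $S\subseteq U$ with $1\leq|S|\leq s$ and $|N_U[S]|\leq d|S|$, choose one and remove $N_U[S]$ from $U$.

\medskip

\textbf{Extracting from $U$:} Let $Z$ be a maximal subset of $U$ whose vertices are pairwise at distance at least $5$ in $G[U]$. Let $P$ contain each vertex of $U$ independently with probability $p$. In each component $C$ of $G[U]$, choose a smallest connected subset of $C$ containing $(Z\cup P)\cap C$, and call it the \textbf{skeleton} of $C$. Remove all of these skeletons from $U$.

\medskip

Starting from $U=V(G)$, we perform $kh$ \textbf{rounds}. Each round consists of a pruning followed by an extraction. This yields the following.

\begin{lemma}\label{skeleton}
Let $h\geq h_0$. Let $G$ be a graph with $|V(G)|\leq n\leq h^4$ and $\alpha_s(G)\leq kn/h$. Then there is a set $R\subseteq V(G)$ with $|V(G)\setminus R|\leq n/k$ such that the following holds for each component $H$ of $G[R]$. There are $kh$ pairwise disjoint connected subsets of $V(G)\setminus R$ such that every $s$-element subset of $H$ touches all but at most $h$ of them.
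\end{lemma}

The last operation colors a graph of bounded independence number. When it fails, it finds $h+1$ sets among which few pairs do not touch.

\begin{lemma}\label{dichotomy}
Let $\Gamma$ be an $N$-vertex graph with $\alpha(\Gamma)\leq r$, and let $h$ be a positive integer. Then one of the following holds.
\begin{itemize}
\item[(i)] There are $h+1$ pairwise disjoint nonempty subsets of $V(\Gamma)$ such that at most $(1+r^2/\gamma)N$ pairs of them do not touch.
\item[(ii)] All but at most $q^2h$ vertices of $\Gamma$ can be properly colored with at most $(1/2+5\delta)h$ colors.
\end{itemize}
\end{lemma}

\subsection{The $(1/2+\epsilon)h$ algorithm}

Let $G$ be a graph with no $K_{h+1}$ minor, where $h\geq2$. Delete the set given by Lemma~\ref{separate}. If $h<h_0$, give all remaining vertices one color and stop.

Otherwise, take two disjoint palettes, the first with $\lfloor h/k\rfloor$ colors and the second with $\lfloor(1/2+5\delta)h\rfloor$ colors. Run the following steps in each remaining component $G_1$, where $n_1=|V(G_1)|$.

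\begin{itemize}
\item Step 1: While the uncolored vertices of $G_1$ contain a $c$-clustered set of size at least $kn_1/h$, give such a set a color of the first palette not yet used in $G_1$. Let $G_2$ be the subgraph induced by the vertices of $G_1$ that remain uncolored.

\item Step 2: Apply Lemma~\ref{skeleton} to $G_2$ with $n=n_1$, obtaining a set $R$. Call a component $H$ of $G[R]$ \textbf{loose} if $\alpha_c(H)>k^2|H|/h$.

\item Step 3: In each component $H$ of $G[R]$ that is not loose, color all but at most $7\delta|H|$ vertices from the second palette, with clustering $s$.
\end{itemize}

In Section~4 we show that each step can be carried out. Step~3 is the main one, and it uses Lemma~\ref{dichotomy}.

\section{Analysis of the operations}

\subsection{Proofs of Lemmas \ref{separate} and \ref{skeleton}}

\begin{proof}[Proof of Lemma \ref{separate}]
Let $n_0=36q^2(h+1)^3$. While some component has $m>n_0$ vertices, delete from it the set given by Theorem~\ref{ast}, and charge $(h+1)^{3/2}m^{-1/2}$ to each of its $m$ vertices. The total charge is at least the number of deleted vertices. Between two charges to the same vertex, the order of its component drops to at most $2/3$ of its previous value. So each vertex is charged at most
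\[
(h+1)^{3/2}n_0^{-1/2}\sum_{j\geq0}(2/3)^{j/2}<\frac{6}{6q}=\delta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{skeleton}]
Perform the $kh$ rounds, and let $R$ be the final value of $U$. Let $U_j$ be the value of $U$ just after the pruning in round $j$. Let $Z_j$ and $P_j$ be the sets chosen in the extraction of round $j$.

We first count the removed vertices. Consider all sets $S$ chosen in all prunings. Once $S$ has been chosen, neither its vertices nor their neighbors remain in $U$. Hence these sets are pairwise disjoint and non-touching, and their union is $s$-clustered. The prunings therefore remove at most $d\,\alpha_s(G)\leq n/(2k)$ vertices in total.

Let $v\in U_j$. Since $U_j$ has just been pruned, $|N_{U_j}[\{v\}]|>d\geq s$. Choose an $s$-element set $S\subseteq N_{U_j}[\{v\}]$. Then $|N_{U_j}[S]|>ds$, so the ball of radius $2$ about $v$ in $G[U_j]$ has more than $ds$ vertices. The balls of radius $2$ about the vertices of $Z_j$ are pairwise disjoint, and so $|Z_j|\leq n/(ds)$.

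Let $C$ be a component of $G[U_j]$, and let $Y=(Z_j\cup P_j)\cap C$. By the maximality of $Z_j$, every vertex of $C$ is within distance $4$ of $Y$ in $G[C]$. Join two vertices of $Y$ if their distance in $G[C]$ is at most $9$. The resulting graph on $Y$ is connected, since the ends of any edge of $G[C]$ have nearest vertices in $Y$ that are equal or joined. Replace each edge of a spanning tree of this graph by a path of length at most $9$. This shows that the skeleton of $C$ has at most $9|Y|$ vertices. Thus the extractions remove at most $9\sum_j(|Z_j|+|P_j|)$ vertices. We have
\[
9\sum_j|Z_j|\leq\frac{9khn}{ds}=\frac{18k^3n}{s}\leq\frac n{4k},
\qquad
\mathbb E\sum_j|P_j|\leq khpn=\frac{n}{108k}.
\]
By Markov's inequality, $9\sum_j|P_j|\leq n/(4k)$ with probability at least $2/3$. In that event $|V(G)\setminus R|\leq n/k$.

Now fix an $s$-element set $S\subseteq V(G)$. Call round $j$ \textbf{bad for $S$} if $S\subseteq U_j$ and $N_{U_j}[S]\cap P_j=\emptyset$. If $S\subseteq U_j$, then $|N_{U_j}[S]|>ds$. So, conditioned on everything that happens before $P_j$ is chosen, round $j$ is bad for $S$ with probability at most
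\[
(1-p)^{ds}\leq e^{-pds}=e^{-2k}.
\]
Hence any $h$ specified rounds are all bad for $S$ with probability at most $e^{-2kh}$. The probability that at least $h$ rounds are bad for $S$ is therefore at most $2^{kh}e^{-2kh}\leq e^{-h}$.

There are at most $h^{4s}$ choices of $S$. Since $h\geq h_0=864k^7$ and $k\geq2000$, we have $h/\ln h\geq h_0/\ln h_0\geq 8s$. Thus $h^{4s}e^{-h}\leq e^{-h/2}<1/3$. We may therefore fix an outcome in which $|V(G)\setminus R|\leq n/k$ and every $S$ has fewer than $h$ bad rounds.

Let $H$ be a component of $G[R]$. For each $j$, let $C_j$ be the component of $G[U_j]$ containing $H$, and let $T_j$ be the skeleton of $C_j$. The sets $T_1,\dots,T_{kh}$ are connected, pairwise disjoint, and disjoint from $R$. Let $S$ be an $s$-element subset of $H$, and suppose that round $j$ is not bad for $S$. Then there is a vertex $y\in N_{U_j}[S]\cap P_j$. This vertex lies in $C_j$, and hence in $T_j$. It is not in $S$, so it has a neighbor in $S$. Thus $S$ touches $T_j$.
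\end{proof}

\subsection{Proof of Lemma \ref{dichotomy}}

We first show how to split a weighted graph into sets that have about half of the maximum weight of an independent set, and that almost all touch.

\begin{lemma}\label{halves}
Let $\Gamma$ be an $N$-vertex graph, let $w:V(\Gamma)\to[0,\delta]$, and let $a\geq2\delta$. Suppose that every independent set has weight at most $a$. Then there is a family of at least $w(V(\Gamma))/(a/2+2\delta)$ pairwise disjoint nonempty vertex sets in which at most $N$ pairs do not touch.
\end{lemma}

\begin{proof}
Delete the vertices of weight zero. Consider the partitions of the remaining vertices into nonempty independent sets, each of weight at most $a/2+\delta$. The partition into singletons is one of them. Call a part \textbf{full} if its weight exceeds $a/2$, and \textbf{small} otherwise. Choose a partition with as many full parts as possible. Subject to this, make the non-increasing sequence of weights of the small parts, padded with zeros, lexicographically largest.

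Any two full parts touch, since otherwise their union is an independent set of weight more than $a$.

Any two small parts $Y,Y'$ also touch. Suppose not, where $w(Y)\leq w(Y')$, and move one vertex from $Y$ to $Y'$, discarding $Y$ if it becomes empty. Then $Y'$ is still independent and has weight at most $a/2+\delta$. Either $Y'$ becomes full or the sequence increases lexicographically, a contradiction.

Call a small part \textbf{tiny} if its weight is less than $\delta$. We claim that each full part $X$ fails to touch at most one small part that is not tiny. Suppose that $X$ touches neither $Y$ nor $Y'$, where $Y$ and $Y'$ are distinct small parts with $\delta\leq w(Y)\leq w(Y')$. Move one vertex of $X$ to $Y'$. Then, as long as $X$ is not full, move vertices of $Y$ to $X$ one at a time. Since $X$ lost weight at most $\delta\leq w(Y)$, it ends up full, with weight at most $a/2+\delta$. All parts remain independent, and $Y'$ has weight at most $a/2+\delta$. The weight of $Y'$ has increased and the weight of $Y$ has not. As before, either $Y'$ is now full or the sequence has increased. This contradiction proves the claim.

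Let $t$ be the number of tiny parts and $m$ the number of other parts. The tiny parts pairwise touch. Among the other parts, the number of non-touching pairs is at most the number of full parts, and hence at most $N$. Finally,
\[
w(V(\Gamma))\leq m(a/2+\delta)+t\delta\leq\max\{m,t\}\,(a/2+2\delta),
\]
so the larger of the two families is as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dichotomy}]
Assume that (i) fails. Below, $I$ ranges over the nonempty independent sets of $\Gamma$, and $uv$ ranges over all pairs of distinct vertices. Let $\tau$ be the minimum of
\[
\sum_I x(I)+\delta\sum_v y(v)
\]
over all nonnegative $x$ and $y$ satisfying
\[
y(v)+\sum_{I\ni v}x(I)\geq1\quad\text{for all }v,
\qquad
\sum_{I\ni u,v}x(I)\leq\gamma\quad\text{for all }uv .
\]
This linear program is feasible, since we may take $x=0$ and $y=1$. By duality there are $w:V(\Gamma)\to[0,\delta]$ and nonnegative numbers $z(uv)$ such that
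\begin{equation}\label{dual}
w(V(\Gamma))-\gamma\sum_{uv}z(uv)=\tau
\qquad\text{and}\qquad
w(I)\leq 1+\sum_{\{u,v\}\subseteq I}z(uv)\quad\text{for all }I .
\end{equation}

Since $\tau\geq0$, we have $\sum_{uv}z(uv)\leq\delta N/\gamma$. So the set $F$ of pairs with $z(uv)>\delta/r^2$ satisfies $|F|\leq r^2N/\gamma$. Let $\Gamma'$ be obtained from $\Gamma$ by making every pair in $F$ adjacent. An independent set of $\Gamma'$ has at most $r$ vertices and contains no pair in $F$. By \eqref{dual}, its weight is at most $1+\delta$.

Apply Lemma~\ref{halves} to $\Gamma'$ with $a=1+\delta$. In the resulting family, at most $N+|F|\leq(1+r^2/\gamma)N$ pairs fail to touch in $\Gamma$. Since (i) fails, the family has at most $h$ members. Therefore
\[
\tau\leq w(V(\Gamma))\leq\left(\frac12+\frac{5\delta}2\right)h\leq h .
\]

Take an optimal solution $x,y$, and let $W=\{v:y(v)\leq\delta\}$. At most $\tau/\delta^2\leq q^2h$ vertices lie outside $W$. Consider the hypergraph on $W$ whose edges are the nonempty independent sets of $\Gamma[W]$. Give its edge $e$ the weight $(1-\delta)^{-1}\sum_{I:\,I\cap W=e}x(I)$. Each vertex of $W$ then has total weight at least $1$, and each pair has total weight at most $\gamma/(1-\delta)\leq2\gamma$. By Theorem~\ref{kahn}, $W$ can be covered by at most
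\[
\frac{1+\delta}{1-\delta}\left(\frac12+\frac{5\delta}2\right)h\leq\left(\frac12+5\delta\right)h
\]
independent sets, where we used $\delta\leq1/10$. This gives (ii).
\end{proof}

\section{The analysis of the $(1/2+\epsilon)h$ algorithm}

The following lemma justifies Step~3.

\begin{lemma}\label{component}
Let $h\geq h_0$, and let $G$ have no $K_{h+1}$ minor. Let $H\subseteq V(G)$ satisfy
\[
|H|\geq c_1h\qquad\text{and}\qquad\alpha_s(H)\leq k^2|H|/h .
\]
Suppose that $\mathcal T$ is a family of $kh$ pairwise disjoint connected subsets of $V(G)\setminus H$, and that every $s$-element subset of $H$ touches all but at most $h$ members of $\mathcal T$. Then all but at most $7\delta|H|$ vertices of $H$ can be colored with at most $(1/2+5\delta)h$ colors and clustering $s$.
\end{lemma}

\begin{proof}
Choose a maximal family of pairwise disjoint connected $s$-element subsets of $H$. Call its members \textbf{blocks}, and let $m$ be their number. By maximality, the vertices of $H$ outside the blocks form an $s$-clustered set. So there are at most $k^2|H|/h\leq\delta|H|$ such vertices, and in particular $sm\geq|H|/2$. Put $N=q^3h$. From $|H|\geq c_1h$ and the definition of $c_1$ we get
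\begin{equation}\label{many}
(2+r^2/\gamma)N\leq\delta m .
\end{equation}

There are at most $hm$ non-touching pairs consisting of a block and a member of $\mathcal T$. Hence at most $qh$ members of $\mathcal T$ fail to touch more than $\delta m$ blocks. Since $(k-q)h\geq N$, we can choose distinct $T_1,\dots,T_N\in\mathcal T$, each of which touches at least $(1-\delta)m$ blocks.

Let $b=\lfloor(1-4\delta)m/N\rfloor$. By \eqref{many},
\begin{equation}\label{bsize}
m/2\leq(1-5\delta)m\leq Nb\leq(1-4\delta)m .
\end{equation}
We choose pairwise disjoint sets $A_1,\dots,A_N$ in turn, where $A_i$ is the union of $b$ pairwise non-touching blocks that all touch $T_i$. When $A_i$ is to be chosen, the number of unused blocks touching $T_i$ is at least
\[
(1-\delta)m-Nb\geq3\delta m\geq 2m/q^3\geq2hb .
\]
Contracting these blocks and deleting all other vertices gives a minor of $G$. By Theorem~\ref{dm}, some $b$ of the blocks are pairwise non-touching, so $A_i$ exists. Note that $A_i\cup T_i$ is connected. Call a block \textbf{spare} if it lies in no $A_i$. By \eqref{bsize} there are at least $4\delta m$ spare blocks. Therefore
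\begin{equation}\label{links}
\text{for all $i$ and $j$, at least $2\delta m$ spare blocks touch both $T_i$ and $T_j$.}
\end{equation}

Let $\Gamma$ be the graph on $\{1,\dots,N\}$ in which $i$ and $j$ are adjacent when $A_i$ touches $A_j$. If $I$ is independent in $\Gamma$, then $\bigcup_{i\in I}A_i$ is $s$-clustered, because its components are blocks. Each $A_i$ has $sb\geq sm/(2N)\geq|H|/(4N)$ vertices. Hence
\[
\alpha(\Gamma)\leq\frac{4N\alpha_s(H)}{|H|}\leq4k^2q^3=r ,
\]
and Lemma~\ref{dichotomy} applies to $\Gamma$.

Suppose that outcome (i) holds, with sets $X_1,\dots,X_{h+1}$. For each $t$, start with $B_t=\bigcup_{i\in X_t}(A_i\cup T_i)$. We enlarge these pairwise disjoint sets using distinct spare blocks.
\begin{itemize}
\item For each $t$, order $X_t$ arbitrarily. For every two consecutive elements $i,j$, add to $B_t$ a spare block touching both $T_i$ and $T_j$. This makes $B_t$ connected.
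\item For each pair $t<t'$ such that $X_t$ and $X_{t'}$ do not touch in $\Gamma$, pick $i\in X_t$ and $j\in X_{t'}$. Add to $B_t$ a spare block touching both $T_i$ and $T_j$. This keeps $B_t$ connected and makes it touch $B_{t'}$.
\end{itemize}
At most $N+(1+r^2/\gamma)N$ blocks are needed. By \eqref{many} and \eqref{links}, they can be chosen greedily to be distinct. If $X_t$ and $X_{t'}$ touch in $\Gamma$, then $B_t$ and $B_{t'}$ already touch in $G$. So $B_1,\dots,B_{h+1}$ are the branch sets of a $K_{h+1}$ minor, a contradiction.

Thus outcome (ii) holds. For each colored vertex $i$ of $\Gamma$, give all of $A_i$ the color of $i$. This uses at most $(1/2+5\delta)h$ colors, and every monochromatic component is a block. The uncolored vertices of $H$ are of three kinds. At most $\delta|H|$ lie in no block. By \eqref{bsize}, at most $5\delta|H|$ lie in spare blocks. The rest lie in at most $q^2h=\delta N$ of the equal-sized sets $A_i$, so they number at most $\delta|H|$.
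\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Run the algorithm of Section~2.2. The initial deletion removes at most $\delta n$ vertices. If $h<h_0$, then the remaining components have at most $c$ vertices. One color is used, and $1\leq(1/2+\epsilon)h$.

Now let $h\geq h_0$, and let $G_1$ be a remaining component. Then $n_1\leq36q^2(h+1)^3\leq h^4$. Each color used in Step~1 is given to at least $kn_1/h$ vertices, so the first palette is large enough. After Step~1 we have
\[
\alpha_s(G_2)\leq\alpha_c(G_2)\leq kn_1/h .
\]
Hence Lemma~\ref{skeleton} applies in Step~2, and at most $n_1/k$ vertices of $G_2$ lie outside $R$.

The sum of $\alpha_c(H)$ over the components $H$ of $G[R]$ is $\alpha_c(R)\leq kn_1/h$. So the loose components contain at most $(h/k^2)(kn_1/h)=n_1/k$ vertices in total.

Let $H$ be a component of $G[R]$ that is not loose. Then $\alpha_c(H)\leq k^2|H|/h<|H|$. It follows that $|H|>c$, and hence that $\alpha_c(H)\geq c$. Therefore $|H|\geq ch/k^2\geq c_1h$. Also $\alpha_s(H)\leq\alpha_c(H)\leq k^2|H|/h$. With the family provided by Lemma~\ref{skeleton}, Lemma~\ref{component} shows that Step~3 can be carried out in $H$.

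Distinct components $G_1$ do not touch, and neither do distinct components $H$. The two palettes are disjoint. So the resulting partial coloring has clustering $c$. It uses at most
\[
h/k+(1/2+5\delta)h\leq(1/2+\epsilon)h
\]
colors, and it leaves at most $(\delta+2/k+7\delta)n\leq9\delta n\leq\epsilon n$ vertices uncolored.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ratio}]
We may assume that $\epsilon\leq1$. Apply Theorem~\ref{main} with $\epsilon/6$ in place of $\epsilon$ and with $h=h(G)\geq2$. A largest color class has at least
\[
\frac{1-\epsilon/6}{1/2+\epsilon/6}\cdot\frac{|V(G)|}{h}\geq(2-\epsilon)\frac{|V(G)|}h
\]
vertices. For the second statement take $\epsilon=1$, and note that the inequality is trivial for graphs with no edges.
\end{proof}

It remains to prove Theorem~\ref{frac}. We apply Theorem~\ref{main} to ranges of comparable weights, which we separate by a shifting argument in the style of Baker \cite{baker94}.

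\begin{proof}[Proof of Theorem \ref{frac}]
Choose $0<\eta<1/3$ such that $1/\eta$ is an integer and $(1/2+\eta)/(1-3\eta)\leq1/2+\epsilon$. Let $B=\max\{2,3D/\eta\}$. Let $c$ be given by Theorem~\ref{main} with $\eta B^{-1/\eta}$ in place of $\epsilon$.

Let $G$ be as in the statement, let $w$ be a positive weight function on $V(G)$, and put $W=w(V(G))$. By linear programming duality and continuity, it suffices to find a $c$-clustered set of weight at least $W/((1/2+\epsilon)h)$.

For $i\in\mathbb Z$, let $V_i=\{v:B^i\leq w(v)<B^{i+1}\}$. For some residue $j$, the sets $V_i$ with $i\equiv j\pmod{1/\eta}$ have total weight at most $\eta W$. Delete them. The remaining indices form runs of $1/\eta-1$ consecutive integers. Call the union of the sets $V_i$ over one run a \textbf{window}. Weights in the same window differ by a factor of at most $B^{1/\eta}$, and weights in different windows differ by a factor of at least $B$.

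Let $\ell=\lfloor(1/2+\eta)h\rfloor$, so that $\ell\geq h/3$. Apply Theorem~\ref{main} to each window. This colors a subset of the window with colors from $\{1,\dots,\ell\}$ and clustering $c$. The uncolored vertices form at most an $\eta B^{-1/\eta}$ fraction of the window, so they carry at most an $\eta$ fraction of its weight.

Independently in each window, choose one of the $\ell$ colors uniformly at random. Let $X$ be the union of the chosen color classes. Then $\mathbb E\,w(X)\geq(1-2\eta)W/\ell$. Remove from $X$ every vertex that has a neighbor in $X$ lying in a window of larger weights. What remains is $c$-clustered. For each vertex $v$, its neighbors in windows of smaller weights have total weight at most $Dh\,w(v)/B$. Two vertices in different windows both lie in $X$ with probability at most $\ell^{-2}$. So the expected weight removed is at most
\[
\frac{DhW}{B\ell^2}\leq\frac{3DW}{B\ell}\leq\frac{\eta W}{\ell}.
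\]
Hence some $c$-clustered set has weight at least $(1-3\eta)W/\ell\geq W/((1/2+\epsilon)h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aks23}
N.~Alon, M.~Krivelevich, and B.~Sudakov, \emph{Complete minors and average degree: a short proof}, J. Graph Theory \textbf{103} (2023).

\bibitem{ast90}
N.~Alon, P.~Seymour, and R.~Thomas, \emph{A separator theorem for nonplanar graphs}, J. Amer. Math. Soc. \textbf{3} (1990), 801--808.

\bibitem{baker94}
B.~S. Baker, \emph{Approximation algorithms for NP-complete problems on planar graphs}, J. ACM \textbf{41} (1994), 153--180.

\bibitem{bk11}
J.~Balogh and A.~V. Kostochka, \emph{Large minors in graphs with given independence number}, Discrete Math. \textbf{311} (2011), 2203--2215.

\bibitem{blw11}
J.~Balogh, J.~Lenz, and H.~Wu, \emph{Complete minors, independent sets, and chordal graphs}, Discuss. Math. Graph Theory \textbf{31} (2011); arXiv:0907.2421.

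\bibitem{dm82}
P.~Duchet and H.~Meyniel, \emph{On Hadwiger's number and the stability number}, Graph theory (Cambridge, 1981), North-Holland, Amsterdam, 1982, pp.~71--73.

\bibitem{demw23}
V.~Dujmovi\'c, L.~Esperet, P.~Morin, and D.~R. Wood, \emph{Proof of the clustered Hadwiger conjecture}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{ekkos15}
K.~Edwards, D.~Y. Kang, J.~Kim, S.~Oum, and P.~Seymour, \emph{A relative of Hadwiger's conjecture}, SIAM J. Discrete Math. \textbf{29} (2015), 2385--2388.

\bibitem{fox10}
J.~Fox, \emph{Complete minors and independence number}, SIAM J. Discrete Math. \textbf{24} (2010), 1313--1321.

\bibitem{hadwiger43}
H.~Hadwiger, \emph{\"Uber eine Klassifikation der Streckenkomplexe}, Vierteljschr. Naturforsch. Ges. Z\"urich \textbf{88} (1943), 133--142.

\bibitem{hw18}
J.~van den Heuvel and D.~R. Wood, \emph{Improper colourings inspired by Hadwiger's conjecture}, J. London Math. Soc. \textbf{98} (2018), 129--148.

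\bibitem{iw25}
F.~Illingworth and D.~R. Wood, \emph{Dominating $K_t$-models}, J. Graph Theory (2025).

\bibitem{kahn96}
J.~Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{kk97}
J.~Kahn and P.~M. Kayll, \emph{Fractional v.\ integral covers in hypergraphs of bounded edge size}, J. Combin. Theory Ser. A \textbf{78} (1997), 199--235.

\bibitem{km07}
K.~Kawarabayashi and B.~Mohar, \emph{A relaxed Hadwiger's conjecture for list colorings}, J. Combin. Theory Ser. B \textbf{97} (2007), 647--651.

\bibitem{norin26}
S.~Norin, preprint, arXiv:2612.26943 (2026).

\bibitem{nsw23}
S.~Norin, A.~Scott, and D.~R. Wood, \emph{Clustered colouring of graph classes with bounded treedepth or pathwidth}, Combin. Probab. Comput. \textbf{32} (2023), 122--133.

\bibitem{openai26}
OpenAI, \emph{A counterexample to Hadwiger's conjecture}, preprint (2026), github.com/openai/math.

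\bibitem{wood26}
D.~R. Wood, \emph{Hadwiger's Conjecture and chordal partitions}, arXiv:2612.31855 (2026).

\bibitem{woodall87}
D.~R. Woodall, \emph{Subcontraction-equivalence and Hadwiger's conjecture}, J. Graph Theory \textbf{11} (1987), 197--204.

\end{thebibliography}

\end{document}
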